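\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\mG}{\mathfrak{m}}
\newcommand{\pG}{\mathfrak{p}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\boite}[1]{\begin{center}\fbox{\begin{minipage}{0.8\textwidth}
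{\bf Hypothesis and notation.} {\it #1}\end{minipage}}\end{center}}

\begin{document}

\title{Hecke algebras of Coxeter groups are residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generic Iwahori--Hecke algebra of an arbitrary Coxeter group of
finite rank, with its parameters inverted, is residually finite-dimensional over
every field and is a residually finite ring over $\ZM$. Residual finiteness also
holds for the Iwahori--Hecke ring over $\ZM[1/q]$ of a Kac--Moody group over a field
with $q\geq 3$ elements. It follows that the image of any Artin group in its Hecke
algebra is residually finite. Thus an Artin group which embeds in its Hecke algebra
is residually finite. The proof deforms representations of the Coxeter group order
by order in the parameter, and removes each obstruction by enlarging the
representation.
\end{abstract}

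\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\qb=(\qb_s)_{s\in S}$ be a
family of indeterminates with $\qb_s=\qb_t$ whenever $s$ and $t$ are conjugate. For a
commutative ring $k$, the {\it generic Hecke algebra} $\Hb_k$ is a flat deformation
of the group algebra $kW$ over the ring of Laurent polynomials $k[\qb^{\pm1}]$. Since
$W$ is a finitely generated linear group, it is residually finite by Malcev's
theorem. So if $k$ is a field, then $kW$ is {\it residually finite-dimensional}: each
of its non-zero elements acts non-trivially on some finite-dimensional module. We ask
whether this property survives the deformation. The question has two origins.

The first is the representation theory of $\Hb_k$. When $W$ is finite or affine,
$\Hb_k$ is a finite module over a finitely generated central subalgebra, and the
answer is positive for elementary reasons. This argument is not available in
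indefinite type. Finite-dimensional representations have been obtained there from the
reflection representation and its generalizations, and from finite cells
\cite{lusztig83,hu}. We know of no earlier construction, valid for all $W$, of a
family of such representations which separates the elements of $\Hb_k$. The obvious
attempt is to deform the representations of the finite quotients of $W$, and it runs
into obstructions in the second cohomology of $W$.

The second origin is the {\it Artin group} $A$ of $(W,S)$. It comes with a
homomorphism $\rho:A\to\Hb_\ZM^\times$, which for braid groups was studied by Jones
\cite{jones}. Two long-standing problems ask whether every Artin group is residually
finite, and whether $\rho$ is always injective. The first has a positive answer in
spherical type, because these groups are linear \cite{cohen-wales,digne}, and for
several other families, see for instance \cite{bjp,jankiewicz}. The second has a
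positive answer for dihedral groups \cite{lehrer-xi}. In finite or affine type,
injectivity of $\rho$ clearly implies residual finiteness. To extend this implication
to all types, one needs enough finite quotients of $\Hb_\ZM$.

\subsection{Results and applications}
We answer the question for all Coxeter groups of finite rank and in all
characteristics. Our main result (Theorem~\ref{theo:main}) concerns the Hecke algebra
with parameters $q_s\in\Lambda^\times$ over any noetherian domain $\Lambda$ in which
the elements $q_s-1$ generate a proper ideal. It states that the modules of finite
length over $\Lambda$ separate the elements of this algebra. It has the following
consequences.
\begin{enumerate}
\item For every field $k$, the $k$-algebra $\Hb_k$ is residually finite-dimensional.
The ring $\Hb_\ZM$ is residually finite (Corollary~\ref{coro:generic}).

\item For every integer $q\geq3$, the Hecke algebra with parameter $q$ over
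$\ZM[1/q]$ is a residually finite ring (Corollary~\ref{coro:integer}). This covers
the Iwahori--Hecke rings of split Kac--Moody groups over $\FM_q$.

\item For every Artin group $A$, the group $\rho(A)$ is residually finite. In
particular, a positive answer to the second problem above implies a positive answer
to the first (Corollary~\ref{coro:artin}).
\end{enumerate}
We stress what is not proved here. We settle neither of the two problems on Artin
groups, only the implication between them. Moreover, the modules we construct are
killed by a power of each $q_s-1$. They give no information on the existence of
finite-dimensional modules over the field $k(\qb)$.

\subsection{Method}
We do not try to show that the obstructions vanish. Instead we show that each of them
disappears in a larger finite-dimensional module. The proof has two steps.
\begin{enumerate}
\item Over any field, a Coxeter group has no higher cohomology with coefficients in
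an injective object of the category of locally finite modules
(Theorem~\ref{theo:good}).

\item If an algebra has this property in degree $2$, then the injective locally
finite modules over any flat deformation of it are divisible by the deformation
parameter (Theorem~\ref{theo:divisible}).
\end{enumerate}
The property in (1) is a linear version of Serre's notion of a good group
\cite[I.2.6]{serre}. In characteristic zero it is essentially the algebraic goodness
of Katzarkov, Pantev and To\"en \cite{kpt}. Hughes, M\"oller and Varghese \cite{hmv}
proved that Coxeter groups are good in Serre's sense. We use their virtual retraction
result, which builds on \cite{haglund-wise}. The induction over amalgamated products
is modelled on the profinite arguments of \cite{gjz,lorensen}. Step (2) is an analogue
for algebras of Serre's observation that goodness allows residual finiteness to pass
to extensions.

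\section{Hecke algebras and locally finite modules}

Rings are unital and modules are left modules. If $h$ is a central element of a ring
$R$ and $X$ is an $R$-module, we write $X[h]=\{x\in X\mid hx=0\}$. A ring is
{\it residually finite} if each of its non-zero elements has non-zero image in some
finite quotient ring.

\subsection{Coxeter groups and parameters}
We fix a Coxeter system $(W,S)$ with $S$ finite, and we denote by $m_{st}$ the order
of $st$. Let $\Lambda$ be a commutative ring. A {\it parameter} is a family
$q=(q_s)_{s\in S}$ of units of $\Lambda$ such that $q_s=q_t$ whenever $s$ and $t$ are
conjugate in $W$. The Hecke algebra $H_\Lambda(q)$ is the $\Lambda$-algebra with
generators $(T_s)_{s\in S}$ and relations
\[
(T_s-q_s)(T_s+1)=0,\qquad
\underbrace{T_sT_tT_s\cdots}_{m_{st}}=\underbrace{T_tT_sT_t\cdots}_{m_{st}}
\quad(s\neq t,\ m_{st}<\infty).
\]
It is a free $\Lambda$-module with the usual basis $(T_w)_{w\in W}$, see
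\cite[IV, \S2, Ex.~23]{bourbaki}. Its formation commutes with base change, and it is
the group algebra $\Lambda W$ if all the $q_s$ are equal to $1$. In this notation,
$\Hb_k=H_{k[\qb^{\pm1}]}(\qb)$.

The Artin group $A$ has generators $(\sigma_s)_{s\in S}$, subject only to the braid
relations. Since $\qb_s$ is invertible, so is $T_s$. Hence $\sigma_s\mapsto T_s$
defines a homomorphism $\rho:A\to\Hb_\ZM^\times$.

\subsection{Locally finite modules}\label{sub:lf}
Let $\OC$ be a field or a discrete valuation ring, and let $R$ be a finitely generated
$\OC$-algebra. An $R$-module is {\it locally finite} if it is the union of its
$R$-submodules which have finite length over $\OC$. We denote by $\FC(R)$ the category
of these modules. It is stable under submodules, quotients and direct sums. Therefore
every $R$-module $X$ has a largest locally finite submodule $X^\lf$.

\begin{lem}\label{lem:lf}
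With the above notation:
\begin{itemize}
\item[(a)] $\FC(R)$ is stable under extensions. In particular, $(X/X^\lf)^\lf=0$ for
every $R$-module $X$.
\item[(b)] If $J$ is an injective $R$-module, then $J^\lf$ is injective in $\FC(R)$.
In particular, $\FC(R)$ has enough injective objects.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Y\subset X$ be such that $Y$ and $X/Y$ are locally finite. We may assume that
$X=Rx$, so that $X/Y$ has finite length over $\OC$. Choose a finitely generated
$\OC$-submodule $V$ of $X$ such that $x\in V$ and $V+Y=X$. Let $r_1,\dots,r_n$
generate the algebra $R$, and set
\[
V'=V+r_1V+\cdots+r_nV,\qquad Y'=R\,(Y\cap V').
\]
As $\OC$ is noetherian, $Y'$ is a finitely generated $R$-submodule of $Y$. So it has
finite length over $\OC$. We have $V'=V+(Y\cap V')$, so $V+Y'$ is stable under all the
$r_i$. It contains $x$, hence $V+Y'=X$. Consequently $Y=(Y\cap V)+Y'=Y'$, and $X$ has
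finite length over $\OC$.

(b) Any morphism from a locally finite module to $J$ has its image in $J^\lf$, and
every module embeds in an injective one.
\end{proof}

\section{Cohomology of Coxeter groups}

\boite{In this section, $k$ is an arbitrary field and all groups are finitely
generated. We write $\FC(G)$ for $\FC(kG)$.}

\begin{defi}
A group $G$ is {\bf $k$-good} if $H^i(G,I)=0$ for all $i\geq1$ and all injective
objects $I$ of $\FC(G)$.
\end{defi}

The condition is automatic for $i=1$. Indeed, an extension of the trivial module by
$I$ is locally finite by Lemma~\ref{lem:lf}(a), so it splits. Finite groups are
$k$-good, since all their modules are locally finite.

\begin{lem}\label{lem:ext}
Assume that $G$ is $k$-good. Let $M$ be a finite-dimensional $kG$-module and let $I$
be injective in $\FC(G)$. Then $\Ext^i_{kG}(M,I)=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
The functor $\Hom_G(-,M^*\otimes I)\simeq\Hom_G(-\otimes M,I)$ is exact on $\FC(G)$.
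So $M^*\otimes I$ is injective in $\FC(G)$. Now use
$\Ext^i_{kG}(M,I)\simeq H^i(G,M^*\otimes I)$.
\end{proof}

\subsection{Subgroups of finite index and retracts}
Recall that a subgroup $K$ of $G$ is a {\it retract} if there is a homomorphism
$r:G\to K$ which is the identity on $K$.

\begin{lem}\label{lem:restriction}
Let $K$ be a subgroup of finite index or a retract of $G$. If $I$ is injective in
$\FC(G)$, then $\Res^G_KI$ is injective in $\FC(K)$.
\end{lem}

\begin{proof}
If $K$ has finite index, then $\Ind_K^G$ preserves local finiteness and is an exact
left adjoint of $\Res^G_K$. This gives the result.

Assume now that $r:G\to K$ is a retraction. For a vector space $V$, let
$\mathrm{Fun}(G,V)$ be the space of all maps $G\to V$, with the action
$(xf)(g)=f(gx)$. The module $I$ embeds in $\mathrm{Fun}(G,I)^\lf$ through
$v\mapsto(g\mapsto gv)$, and this embedding splits. So it is enough to treat the case
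$I=\mathrm{Fun}(G,V)^\lf$. Note that this space is stable under multiplication by
$\mathrm{Fun}(G,k)^\lf$, which is the algebra of matrix coefficients of the
finite-dimensional representations of $G$.

Let $M\subset M'$ be objects of $\FC(K)$ and let $\varphi:M\to I$ be $K$-equivariant.
Choose a linear projection $\pi:M'\to M$. For $m\in M'$ and $g\in G$, set
\[
\varphi'(m)(g)=\varphi\bigl(r(g)^{-1}\pi(r(g)m)\bigr)(g).
\]
Clearly $\varphi'$ extends $\varphi$. If $x\in K$, then $r(gx)=r(g)x$, so
\[
\varphi'(m)(gx)=\varphi\bigl(x^{-1}r(g)^{-1}\pi(r(g)xm)\bigr)(gx)=\varphi'(xm)(g).
\]
Hence $\varphi'$ is $K$-equivariant.

It remains to check that $\varphi'(m)\in I$. The module $N'=kKm$ is
finite-dimensional, and so is $N=kK\pi(N')$. Let $(m_j)$ be a basis of $N$ and write
\[
r(g)^{-1}\pi(r(g)m)=\sum_jc_j(g)\,m_j.
\]
Each $c_j$ is a matrix coefficient of the inflation of $N^*\otimes N'$ to $G$.
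Therefore $\varphi'(m)=\sum_jc_j\,\varphi(m_j)$ belongs to $I$.
\end{proof}

\begin{prop}\label{prop:permanence}
Let $K$ be a subgroup of $G$.
\begin{itemize}
\item[(a)] If $K$ has finite index, then $K$ is $k$-good if and only if $G$ is
$k$-good.
\item[(b)] If $K$ is a retract and $G$ is $k$-good, then $K$ is $k$-good.
\end{itemize}
\end{prop}

\begin{proof}
Let $i\geq1$.

(a) As the index is finite, $\Ind_K^G$ is also right adjoint to $\Res^G_K$. So it
sends injective objects of $\FC(K)$ to injective objects of $\FC(G)$. By Shapiro's
lemma, $H^i(K,I)\simeq H^i(G,\Ind_K^GI)$. This shows that $K$ is $k$-good if $G$ is.

Conversely, assume that $K$ is $k$-good and let $I$ be injective in $\FC(G)$. The unit
of adjunction $I\to\Ind_K^G\Res_K^GI$ is injective, hence split. So $H^i(G,I)$ is a
direct summand of $H^i(K,\Res^G_KI)$, which vanishes by Lemma~\ref{lem:restriction}.

(b) Let $I$ be injective in $\FC(K)$. Inflate it to $G$ through the retraction, and
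choose an embedding $\iota:I\to J$ with $J$ injective in $\FC(G)$. The composition
\[
H^i(K,I)\xrightarrow{\ \mathrm{inf}\ }H^i(G,I)\xrightarrow{\ \iota_*\ }H^i(G,J)
\xrightarrow{\ \mathrm{res}\ }H^i(K,J)
\]
is zero, because $H^i(G,J)=0$. On the other hand, it is the map induced by $\iota$ on
the cohomology of $K$. This map is injective, because $\iota$ splits in $\FC(K)$.
Hence $H^i(K,I)=0$.
\end{proof}

\subsection{The right-angled case}
A Coxeter system is {\it right-angled} if $m_{st}\in\{2,\infty\}$ for all $s\neq t$.
In that case, every standard parabolic subgroup $W_T$ with $T\subset S$ is a retract:
send the elements of $S\setminus T$ to $1$.

\begin{prop}\label{prop:racg}
Right-angled Coxeter groups of finite rank are $k$-good.
\end{prop}

\begin{proof}
We argue by induction on $|S|$. If all the generators commute, then $W$ is finite.
Otherwise, choose $s$ and $t$ with $m_{st}=\infty$. Then $W=W_1*_{W_0}W_2$, where
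\[
W_1=W_{S\setminus\{s\}},\qquad W_2=W_{S\setminus\{t\}},\qquad
W_0=W_{S\setminus\{s,t\}}.
\]
Let $I$ be injective in $\FC(W)$. By Lemma~\ref{lem:restriction} and the induction
hypothesis, $H^j(W_a,I)=0$ for $j\geq1$ and $a\in\{0,1,2\}$. The Mayer--Vietoris
sequence \cite[VII.9]{brown}
\[
H^{i-1}(W_0,I)\longrightarrow H^i(W,I)\longrightarrow H^i(W_1,I)\oplus H^i(W_2,I)
\]
gives $H^i(W,I)=0$ for $i\geq2$. The case $i=1$ is automatic.
\end{proof}

\subsection{The general case}
The following result is our only geometric input, see \cite[Cor.~3.5]{hmv}.

\begin{theo}[Hughes--M\"oller--Varghese]\label{theo:retract}
Let $W$ be a Coxeter group of finite rank. Then $W$ has a subgroup of finite index
which is isomorphic to a retract of a subgroup of finite index in a right-angled
Coxeter group of finite rank.
\end{theo}

\begin{theo}\label{theo:good}
Every Coxeter group of finite rank is $k$-good, for every field $k$.
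\end{theo}

\begin{proof}
The right-angled group in Theorem~\ref{theo:retract} is $k$-good by
Proposition~\ref{prop:racg}. Now apply parts (a), (b) and again (a) of
Proposition~\ref{prop:permanence}.
\end{proof}

\section{Flat deformations}

\boite{In this section, $\OC$ is a discrete valuation ring with uniformizer $h$ and
residue field $k$. We fix a finitely generated $\OC$-algebra $R$ which is free as an
$\OC$-module. We set $R_0=R/hR$ and we assume that $R_0\simeq kG$, where $G$ is a
finitely generated $k$-good group.}

We allow $\OC$ to have mixed characteristic. The category $\FC(R)$ is defined relative
to $\OC$, as in \S\ref{sub:lf}. Its objects which are killed by $h$ are exactly the
objects of $\FC(G)$.

\subsection{Divisibility}

\begin{theo}\label{theo:divisible}
Let $J$ be an injective $R$-module and let $E=J^\lf$. Then $hE=E$.
\end{theo}

\begin{proof}
Multiplication by $h$ is an injective endomorphism of the $R$-module $R$. Applying
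the exact functor $\Hom_R(-,J)$, we get $hJ=J$. Set $Q=J/E$. The snake lemma, applied
to multiplication by $h$ on $0\to E\to J\to Q\to0$, gives an exact sequence of
$R_0$-modules
\[
0\longrightarrow E[h]\longrightarrow J[h]\longrightarrow Q[h]\longrightarrow E/hE
\longrightarrow0.
\]
With $N=J[h]/E[h]$, this becomes
\begin{equation}\label{eq:snake}
0\longrightarrow N\longrightarrow Q[h]\longrightarrow E/hE\longrightarrow0.
\end{equation}
The $R_0$-module $J[h]\simeq\Hom_R(R_0,J)$ is injective, and $E[h]=J[h]^\lf$. So
$E[h]$ is injective in $\FC(G)$ by Lemma~\ref{lem:lf}(b). For every
finite-dimensional $R_0$-module $M$, Lemma~\ref{lem:ext} now yields
\begin{equation}\label{eq:vanishing}
\Ext^1_{R_0}(M,N)\simeq\Ext^2_{R_0}(M,E[h])=0.
\end{equation}

Suppose that $E/hE\neq0$. This module is locally finite, so it contains a non-zero
finite-dimensional $R_0$-submodule $M$. By \eqref{eq:snake} and \eqref{eq:vanishing},
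the inclusion $M\to E/hE$ lifts to a morphism $M\to Q[h]$, which is necessarily
injective. Then $Q^\lf\neq0$, which contradicts Lemma~\ref{lem:lf}(a).
\end{proof}

In concrete terms, every finite-dimensional representation of $G$ can be lifted to
any order, provided that we allow the module to grow.

\begin{coro}\label{coro:lifting}
Let $M$ be a finite-dimensional $kG$-module and let $j\geq0$. There is an $R$-module
$M'$, of finite length over $\OC$ and killed by $h^{j+1}$, such that $h^jM'\simeq M$.
\end{coro}

\begin{proof}
View $M$ as an $R$-module and embed it in an injective $R$-module $J$. Then
$M\subset E=J^\lf$. Let $m_1,\dots,m_d$ be a basis of $M$. By
Theorem~\ref{theo:divisible}, there are elements $e_i\in E$ with $h^je_i=m_i$. The
module $M'=Re_1+\cdots+Re_d$ has the required properties.
\end{proof}

\subsection{Separation of elements}

\begin{theo}\label{theo:separation}
Assume moreover that $G$ is residually finite. Then every non-zero element of $R$ acts
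non-trivially on some $R$-module of finite length over $\OC$.
\end{theo}

\begin{proof}
Let $x\in R$ be non-zero. Since $R$ is free over $\OC$, we can write $x=h^jy$, where
the image $\bar y$ of $y$ in $kG$ is non-zero. Choose a finite quotient $\bar G$ of
$G$ in which the elements of the support of $\bar y$ remain distinct, and set
$M=k\bar G$. Then $\bar yM\neq0$. If $M'$ is the module given by
Corollary~\ref{coro:lifting}, then $xM'=y\,(h^jM')\neq0$.
\end{proof}

\begin{rema}
Residual finiteness of $G$ alone is not sufficient. Let $G=\mathrm{Sp}_{2g}(\ZM)$ with
$g\geq2$, and let $\widetilde G$ be its preimage in the universal cover of
$\mathrm{Sp}_{2g}(\mathbb{R})$. It is a central extension of $G$ by an infinite cyclic
group $\langle z\rangle$. Take $\OC=\FM_p[z]_{(z-1)}$ and
$R=\OC\otimes_{\FM_p[z^{\pm1}]}\FM_p\widetilde G$. Then $R$ is free over $\OC$ and
$R_0=\FM_pG$. But $R^\times$ contains $\widetilde G$, which is not residually finite
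by a theorem of Deligne \cite{deligne}. So the conclusion of
Theorem~\ref{theo:separation} fails for $R$.
\end{rema}

\section{Residual finiteness}

\subsection{The main theorem}

\begin{theo}\label{theo:main}
Let $(W,S)$ be a Coxeter system of finite rank, let $\Lambda$ be a noetherian domain,
and let $q$ be a parameter. Assume that some maximal ideal $\mG$ of $\Lambda$ contains
$q_s-1$ for all $s\in S$. Then every non-zero element of $H_\Lambda(q)$ acts
non-trivially on some $H_\Lambda(q)$-module of finite length over $\Lambda$.
\end{theo}

\begin{proof}
If $\mG=0$, then $\Lambda$ is a field and $H_\Lambda(q)=\Lambda W$. In this case the
result holds because $W$ is residually finite. So assume that $\mG\neq0$.

Let $x=\sum_wx_wT_w$ be non-zero, and let $c\in\mG$ be a non-zero multiple of one of
the $x_w$. Choose a prime ideal $\pG$ of $\Lambda_\mG$ which is maximal among those
not containing $c$, and set $D=\Lambda_\mG/\pG$. Then $D$ is a noetherian local
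domain. It is not a field, whereas $D[1/c]$ is a field. So $D$ has dimension one
\cite[Theo.~146]{kaplansky}.

Let $\OC$ be the localization, at a maximal ideal, of the integral closure of $D$ in
its field of fractions. By the Krull--Akizuki theorem \cite[Theo.~11.7]{matsumura},
$\OC$ is a discrete valuation ring whose residue field $k$ has finite length over $D$.
The homomorphism $\theta:\Lambda\to\OC$ sends $\mG$ into the maximal ideal of $\OC$,
and $k$ is a finite extension of $\Lambda/\mG$. So every $\OC$-module of finite length
has finite length over $\Lambda$.

Set $R=H_\OC(\theta(q))$. This is a finitely generated $\OC$-algebra which is free as
an $\OC$-module, and $k\otimes_\OC R=kW$. The image of $x$ in $R$ is non-zero, because
$\theta(c)\neq0$. The group $W$ is residually finite, and it is $k$-good by
Theorem~\ref{theo:good}. So Theorem~\ref{theo:separation} provides the required
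module.
\end{proof}

\subsection{Applications to Hecke algebras}

\begin{coro}\label{coro:generic}
Let $(W,S)$ be a Coxeter system of finite rank.
\begin{itemize}
\item[(a)] For every field $k$, the $k$-algebra $\Hb_k$ is residually
finite-dimensional.
\item[(b)] The ring $\Hb_\ZM$ is residually finite.
\end{itemize}
The same statements hold if some or all of the indeterminates $\qb_s$ are identified.
\end{coro}

\begin{proof}
Apply Theorem~\ref{theo:main} to $\Lambda=k[\qb^{\pm1}]$ or
$\Lambda=\ZM[\qb^{\pm1}]$. By the Nullstellensatz, a $\Lambda$-module of finite length
is finite-dimensional over $k$ in the first case, and finite in the second.
\end{proof}

\begin{coro}\label{coro:integer}
Let $(W,S)$ be a Coxeter system of finite rank and let $q\geq3$ be an integer. Then
the ring $H_{\ZM[1/q]}(q)$ is residually finite.
\end{coro}

\begin{proof}
Apply Theorem~\ref{theo:main} with $\mG$ generated by a prime divisor of $q-1$.
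\end{proof}

\begin{exemple}
Let $G$ be a split Kac--Moody group over $\FM_q$, with Borel subgroup $B$ and Weyl
group $W$. The convolution ring $\ZM[1/q][B\backslash G/B]$ is $H_{\ZM[1/q]}(q)$. So
it is residually finite as soon as $q\geq3$, whatever the type of $G$.
\end{exemple}

\begin{rema}
The whole difficulty comes from inverting the parameters. Consider the algebra defined
by the same relations over $\ZM[\qb]$, with a single indeterminate. For each $n$, the
elements $\qb^{\max(0,n-\ell(w))}T_w$ span a two-sided ideal. These ideals intersect
trivially and have quotients of finite rank over $\ZM$. But $\qb$ is nilpotent in
these quotients, so they yield no representation of $\Hb_\ZM$ or of the Artin group.
\end{rema}

\subsection{Applications to Artin groups}

\begin{coro}\label{coro:artin}
Let $A$ be an Artin group of finite rank. Then $\rho(A)$ is residually finite. In
particular, $\Ker(\rho)$ contains the intersection of all subgroups of finite index in
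$A$, and $A$ is residually finite whenever $\rho$ is injective.
\end{coro}

\begin{proof}
Let $g\in A$ be such that $\rho(g)\neq1$. By Corollary~\ref{coro:generic}(b), there is
a finite quotient ring $B$ of $\Hb_\ZM$ in which $\rho(g)-1$ is non-zero. The
homomorphism $\rho(A)\to B^\times$ does not kill $\rho(g)$.
\end{proof}

\end{document}
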